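\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\fe{\mathfrak e}
\newcommand\sE{\mathsf E}
\newcommand\dbar{\overline\partial}

\title[Kuranishi structures in divisor complements]{Kuranishi structures for holomorphic polygons in normal crossing divisor complements}
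\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daemi and Fukaya constructed Kuranishi structures on the RGW compactifications of the moduli spaces of holomorphic discs and strips in the complement of a smooth divisor. We extend their theorem to normal crossing divisors, to polygons and to arbitrary tangency conditions, with no positivity assumption. Each of our compactifications has one smooth global Kuranishi chart, and its boundary is a union of ordinary fiber products. For a smooth divisor we also obtain global charts on the RGW compactification itself and on the smaller log compactification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DF1,DF2,DF3}, Daemi and Fukaya define Floer homology for monotone Lagrangians in the complement of a smooth symplectic divisor, with no assumption on its normal bundle. The analytical foundation is the main theorem of \cite{DF2}: the RGW compactifications of the moduli spaces of discs and strips admit Kuranishi structures. An extension to normal crossing divisors is proposed in the last section of \cite{DF3}. The purpose of this paper is to construct the compactifications and the Kuranishi structures in that generality.

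To state the results, let $(X,\omega)$ be a closed symplectic manifold with a tame almost complex structure $J$. We call $\cD=\cD_1\cup\dots\cup\cD_q$ a \emph{normal crossing divisor adapted to $J$} if each $\cD_i$ is the zero set of a section $f_i$ of a complex line bundle $\cL_i$ with connection, such that
\begin{itemize}
\item[(i)] $\nabla f_i:TX\to\cL_i$ is complex linear;
\item[(ii)] at each point, the forms $\nabla f_i$ with $f_i=0$ are linearly independent over $\C$.
\end{itemize}
Condition (i) is affine in the connection, and away from $\cD_i$ it holds for the connection making $f_i$ parallel. So it only concerns a neighborhood of $\cD_i$. Transversal complex hypersurfaces are therefore adapted if $J$ is integrable near them. They are also adapted if $J$ is induced near each $\cD_i$ by a connection on its normal bundle. This is the choice made in \cite{DF1} for $q=1$. It is also the choice attached to the regularizations of \cite{TMZ}, which exist for any simple crossings symplectic divisor after a deformation of $\omega$.

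Let $L_0,\dots,L_k\subset X\setminus\cD$ be closed Lagrangians, any two of which are equal or transversal. At the transversal intersection points we assume that $J$ is compatible with $\omega$. Let $\cM$ be the space of stable $J$-holomorphic discs in a class $\beta$, with boundary marked points $z_0,\dots,z_k$ and interior marked points $w_1,\dots,w_l$, which map the arc from $z_j$ to $z_{j+1}$ to $L_j$. If $L_{j-1}\ne L_j$, then $z_j$ is a \emph{corner}, and its image is a prescribed intersection point. Fix integers $m_{a,i}\ge0$ with $\sum_a m_{a,i}=\beta\cdot\cD_i$. Let $\cM^\circ\subset\cM$ consist of the maps which meet each $\cD_i$ only at the points $w_a$, with the orders $m_{a,i}$. For $l=0$ these are the stable maps to $X\setminus\cD$.

\begin{introthm}\label{thm1}
There is a compact metrizable space $\cM^{\rm sm}$, with a continuous map to $\cM$ identifying an open subset with $\cM^\circ$, which has the following properties.
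\begin{enumerate}
\item $\cM^{\rm sm}$ has a smooth global Kuranishi chart $(G,\cT,\mathcal E,\mathfrak s)$ with corners, of virtual dimension $\operatorname{vdim}\cM-2\sum_i\beta\cdot\cD_i$. The evaluation maps are smooth on $\cT$.
\item The codimension $c$ corners of $\cT$ consist of the points whose source curve has $c$ boundary nodes. The points whose source curve has an interior node form, locally, a union of transversal submanifolds of codimension two. Every other point is a solution of a perturbed Cauchy--Riemann equation which meets $\cD_i$ only at the $w_a$, with the orders $m_{a,i}$.
\item The normalized boundary of $\cM^{\rm sm}$, that is, the space of its elements with a chosen boundary node, is homeomorphic to the disjoint union of the ordinary fiber products of the spaces $\cM^{\rm sm}$ of the two halves.
\item If the linearized Cauchy--Riemann operator on $u^*TX(-\log\cD)$ is surjective at every element, then $\cM^{\rm sm}$ is a smooth orbifold with corners.
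\end{enumerate}
\end{introthm}

\begin{introthm}\label{thm2}
Let $q=1$. The RGW compactifications $\cM^{\rm RGW}_{k+1}(L;\beta)$ and $\cM^{\rm RGW}_{k_1,k_0}(L_1,L_0;p,p';\beta)$ of \cite{DF1} have smooth global Kuranishi charts of the same virtual dimension as in Theorem \ref{thm1}. So does the log compactification $\cM^{\log}$ of Section \ref{sec:models}, which is a closed subspace of $\cM$ and has property {\rm(3)}.
\end{introthm}

A \emph{smooth global Kuranishi chart} for a space $M$ consists of a compact Lie group $G$, a smooth $G$-manifold with corners $\cT$ with finite stabilizers, a $G$-vector bundle $\mathcal E$, a smooth invariant section $\mathfrak s$, and a homeomorphism $\mathfrak s^{-1}(0)/G\cong M$. Its virtual dimension is $\dim\cT-\operatorname{rank}\mathcal E-\dim G$. Slices of the action give a Kuranishi structure whose coordinate changes are open embeddings. Thus Theorem \ref{thm2} contains the main theorem of \cite{DF2}. Properties (3) and (4) both fail for the RGW compactification: see \cite[Subsection 2.2]{DF3} for the first and the introduction of \cite{DF2} for the second.

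The main difference from \cite{DF2} is the order of the construction. A map $u$ determines line bundles $u^*\cL_i$ with holomorphic sections on its source curve. We first form a finite dimensional space $B$ of curves with such data. It is locally toric, and it contains all the singularities found in \cite{DF2}, so these can be resolved before any analysis is done. The maps inducing a given point of $B$ are the holomorphic sections of a \emph{submersion} over the curve, even if some components lie in $\cD$. Gluing such sections is an ordinary gluing problem, and inconsistent solutions are not needed.

As in \cite{DF2}, we treat one moduli space at a time. Property (3) is a statement about topological spaces. We do not construct a system of charts compatible along the boundary, and we do not define Floer homology.

\begin{remark}
Viewing relative maps as lifts of maps to $[\C^q/\C_*^q]$, and modifying the space of the latter torically, comes from algebraic log Gromov--Witten theory; see Abramovich and Wise \cite{AW}. For closed pseudo-holomorphic curves and normal crossing divisors, compactifications were defined by Ionel \cite{Io} and Farajzadeh-Tehrani \cite{Te}. Our $\cM^{\log}$ is the analogue of the latter for discs. B.~Parker \cite{Pa} constructs virtual classes for closed curves, with charts that are exploded rather than smooth orbifolds. Work of Farajzadeh-Tehrani and Swaminathan on such compactifications is cited in \cite{Xu}; we have not been able to consult it.

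Framings and equivariant perturbations are due to Abouzaid, McLean and Smith \cite{AMS}. They were adapted to the stable map compactification of discs and strips by Hirschi and Hugtenburg \cite{HH} and by Rabah \cite{Ra1,Ra2}. Chanda and Hirschi \cite{CH} blow up the base of a global chart to encode levels in symplectic field theory. Holomorphic sections over families of degenerating curves are the setting of Pardon \cite{Pd}. The exponential decay estimates and the double log smooth structure are those of Fukaya, Oh, Ohta and Ono \cite{FOOO1,FOOO2}; we prove the version that we need.
\end{remark}

\medskip\noindent
{\bf Outline of Contents.}
Section \ref{sec:special} illustrates the method at two special points. Sections \ref{sec:framed} and \ref{sec:models} construct the space $B$ and the compactifications. Section \ref{sec:lift} formulates the lifting problem and states the main analytical result. We deduce Theorem \ref{thm1} from it in Section \ref{sec:chart}, and we prove it in Section \ref{sec:proof}. Theorem \ref{thm2} is proved in Section \ref{sec:RGW}.

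\section{Two Special Points}\label{sec:special}

This section is motivation and is not used in the proofs. Consider first the point studied in \cite[Section 2]{DF2}. Its source is a chain $\Sigma_{\rm d}\cup\Sigma_{\rm D}\cup\Sigma_{\rm s}$ of a disc and two spheres. The middle component lies in a smooth divisor, and the other two meet the divisor at the nodes with orders $p_1$ and $p_2$. Smooth the nodes with parameters $\sigma_1,\sigma_2$. If a nearby map avoids the divisor, the pull back of the defining section has no zero. It has size $1$ on $\Sigma_{\rm d}$, hence size $\rho_{\rm D}=\sigma_1^{p_1}$ on $\Sigma_{\rm D}$ and $\rho_{\rm s}=\sigma_1^{p_1}\sigma_2^{-p_2}$ on $\Sigma_{\rm s}$. So the nearby curves with a line bundle and a section are parametrized by
\[
\{\sigma_1^{p_1}=\rho_{\rm s}\,\sigma_2^{p_2},\ \rho_{\rm s}\neq0\}.
\]
This is the singular equation of \cite{DF2}, but it no longer involves a map to $X$. Its normalization is smooth.

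Next let $\Sigma_{\rm D}$ lie in $\cD_1\cap\cD_2$, with orders $p_1,p_2$ for $\cD_1$ and $p_1',p_2'$ for $\cD_2$. Treating the two divisors separately gives two equations
\[
\sigma_1^{p_1}=\rho_{\rm s}\sigma_2^{p_2},\qquad \sigma_1^{p'_1}=\rho'_{\rm s}\sigma_2^{p'_2}
\]
for two gluing parameters. The stratum $\sigma_1=\sigma_2=0$ then has virtual codimension zero, which is useless for Floer theory. We will instead take the closure of the solutions with $\sigma_1\sigma_2\ne0$. It is a toric variety, and it misses this stratum unless $p_1p_2'=p_2p_1'$.

\section{Framed Polygons}\label{sec:framed}

\subsection{Framed Curves}
Put $L=\bigcup L_j$. Since $H^2_c(X\setminus L;\R)=H^2(X,L;\R)$, we can add to $\omega$ a small closed form supported in $X\setminus L$ so that its periods on $H_2(X,L;\Z)$ become rational. A large multiple $\Omega_0$ has integer periods. We may assume that $\Omega_0$ and all $\Omega_i=\Omega_0+\Theta_i$ tame $J$, where $\Theta_i$ is a Thom form of $\cD_i$ supported away from $L$. For an irreducible component $\Sigma_v$ of a stable map $u$, the numbers
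\begin{equation}\label{degrees}
a_{v,i}=\int_{\Sigma_v}u^*\Omega_i\qquad(0\le i\le q)
\end{equation}
are non-negative integers, which vanish exactly when $u|_{\Sigma_v}$ is constant. The intersection number of this component with $\cD_i$ is $n_{v,i}=a_{v,i}-a_{v,0}$. The even numbers $d_i=2\sum_va_{v,i}$ depend only on $\beta$. Put
\[
\mathbb P=\prod_{i=0}^q\C P^{d_i},\qquad \cG=\prod_{i=0}^qSL(d_i+1,\R),\qquad G=\prod_{i=0}^qSO(d_i+1).
\]
As $d_i+1$ is odd, $SL(d_i+1,\R)=PGL(d_i+1,\R)$.

A \emph{framed curve} is a marked nodal disc $\Sigma$ with a stable map $\iota:\hat\Sigma\to\mathbb P$ from its double, commuting with conjugation. We require that the $i$-th factor of $\iota$ has degree $d_i$, spans $\C P^{d_i}$, and has even degree on each real component. We write $a_{v,i}$ for its degree on $\Sigma_v$, meaning half the degree on the double if $\Sigma_v$ is a disc, and we put $n_{v,i}=a_{v,i}-a_{v,0}$. Let $B_0$ be the set of isomorphism classes of framed curves.

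\begin{lemma}\label{lem:B0}
$B_0$ is a smooth $\cG$-manifold with corners of dimension $\dim\cG+k+2l-2$, with an equivariant universal family $\cC\to B_0$. Each $b_0\in B_0$ has a chart $U$ with coordinates $((\sigma_e),\mathsf y)$, where $e$ runs over the nodes of $\Sigma_{b_0}$, $\sigma_e\in\C$ for interior nodes, and $\sigma_e\ge0$ for boundary nodes. Over $U$ the family is the union of necks $\{x_ey_e=\sigma_e\}$ and of a smoothly trivial thick part, with one piece for each component of $\Sigma_{b_0}$. Two choices of $\sigma_e$ differ by a nowhere vanishing smooth factor.
\end{lemma}

\begin{proof}
Each factor of $\iota$ is given by a complete linear system. Hence the non-constant components are embedded with distinct images, and $\iota$ has no automorphism. By \cite[Theorems 2 and 3]{FP}, the automorphism free genus zero stable maps to $\mathbb P$ form a complex manifold with a universal family, and the nodal curves form a normal crossing divisor with local equations $\sigma_e$. Take charts invariant under conjugation and pass to the real points. The doubles of discs near $b_0$ are those with $\sigma_e\ge0$ at the real nodes, for a suitable choice of signs. (Compare \cite[Proposition 2.3]{HH}.) The framings of a smooth marked disc form a $\cG$-torsor, which gives the dimension.
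\end{proof}

An object on $\cC$, or on a pull back of $\cC$, is called smooth near a node if it is the restriction of a smooth object in the variables $(x_e,y_e,b)$.

\subsection{Framed Stable Maps}
Let $\cF$ be the set of pairs $(b,u)$, where $b\in B_0$ and $u:\Sigma_b\to X$ represents an element of $\cM$ whose numbers \eqref{degrees} are those of $b$. Convergence in $\cF$ means convergence of $b$ and uniform convergence of $u$, that is, Hausdorff convergence of the graphs in $\cC\times X$. Both sets of numbers add up when a node is smoothed, so their equality is an open condition. It forces $u$ to be stable.

\begin{lemma}\label{lem:F}
The group $\cG$ acts properly on $\cF$, the stabilizer of $(b,u)$ is ${\rm Aut}(u)$, and $\cF/\cG=\cM$. Convergent sequences in $\cM$ lift to convergent sequences in $\cF$.
\end{lemma}

\begin{proof}
This is the framing argument of \cite{AMS,HH,Ra1}. On the double of a nodal disc there is a unique real line bundle with given degrees. For the degrees \eqref{degrees} it is globally generated, has $H^1=0$, and has a $(d_i+1)$-dimensional space of sections. So the framings of $u$ form a $\cG$-torsor. Add marked points to stabilize $\Sigma$. The line bundles extend over its versal deformation, and their sections form vector bundles. A framing of $u$ therefore extends continuously to nearby stable maps, which gives the last assertion. Suppose $(b_n,u_n)$ and $g_n(b_n,u_n)$ both converge. By uniqueness of Gromov limits, the isomorphisms $\Sigma_{b_n}\to\Sigma_{g_nb_n}$ subconverge to an isomorphism of the limits. Hence $g_n$ subconverges.
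\end{proof}

For $1\le i\le q$, let $\cK_i$ be the pull back to $\cC$ of $\mathcal O_{\C P^{d_i}}(1)\otimes\mathcal O_{\C P^{d_0}}(-1)$, tensored with the inverse of its fiber at $z_0$. This $\cG$-equivariant line bundle extends to the double, where it is real. It is trivialized at $z_0$, and has degree $n_{v,i}$ on $\Sigma_v$.

Let $(b,u)\in\cF$. The connection makes $u^*\cL_i$ holomorphic, and $f_i\circ u$ is a holomorphic section by (i). It has no zero near $\partial\Sigma_b$, so we can use it to double $u^*\cL_i$. The double has the same degrees as $\cK_i$. Since the genus is zero, there is a unique holomorphic isomorphism
\[
\phi_{u,i}:u^*\cL_i\to\cK_i|_{\Sigma_b}
\]
such that $t_{u,i}:=\phi_{u,i}(f_i\circ u)$ is real on the boundary and equals $1$ at $z_0$.

\begin{lemma}\label{lem:cont}
If $(b_n,u_n)\to(b,u)$ in $\cF$, then $\phi_{u_n,i}\to\phi_{u,i}$ uniformly.
\end{lemma}

\begin{proof}
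Extend $\phi_{u,i}$ to a smooth isomorphism $\phi':\cL_i\to\cK_i$ near the graph of $u$ in $\cC\times X$, with $\phi'(f_i)$ real over the boundaries of the curves. Near the boundary this is done by extending $t_{u,i}$. At a node, a function $h$ on the two branches is extended by $h(x,0)+h(0,y)-h(0,0)$. The restriction $\phi_n'$ to the graph of $u_n$ satisfies $\dbar\phi'_n=\alpha_n\phi'_n$. The forms $\alpha_n$ tend to zero on compact sets away from the nodes and corners. In cylindrical coordinates on the necks and at the corners, they decay exponentially with the distance to the thick part, uniformly in $n$, because $du_n$ does (Lemma \ref{lem:decay}).

Reflect $\alpha_n$ to the double. Cover the complement of the nodes and corners by coordinate discs $\Delta_j$ of a fixed size in the cylindrical metric, with bounded overlap, such that the discs $2\Delta_j$ are embedded. Then $\sum_j\sup_{\Delta_j}|\alpha_n|\to0$. Write $\alpha_n=\sum_j\alpha_{n,j}$ with $\alpha_{n,j}$ supported in $\Delta_j$ and $|\alpha_{n,j}|\le|\alpha_n|$. Uniformize the component containing $\Delta_j$ by a coordinate with its pole outside $2\Delta_j$, and with value $0$ and derivative $1$ at the center of $\Delta_j$. By Koebe's distortion theorem, the Cauchy transform of $\alpha_{n,j}$ in this coordinate is bounded by a universal constant times $\sup|\alpha_{n,j}|$. Extend it by constants to the other components, and sum over $j$. We obtain a solution of $\dbar\psi_n=\alpha_n$ with $\psi_n(z_0)=0$ and $\sup|\psi_n|\to0$. By uniqueness it is real on the boundary. So $\phi_{u_n,i}$ equals $e^{-\psi_n}\phi'_n$ up to a real factor tending to $1$.
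\end{proof}

\subsection{Slopes}
Orient the dual tree of a framed curve away from the component containing $z_0$. For a node $e$, let $x_e$ be the coordinate on the side of $z_0$, and let $\Sigma_e$ be the part of the curve beyond $e$. The \emph{slope} $m_e\in\Z^q$ is given by
\begin{equation}\label{slope}
m_{e,i}=\sum_{w_a\in\Sigma_e}m_{a,i}-\sum_{\Sigma_v\subset\Sigma_e}n_{v,i}.
\end{equation}
It does not change when other nodes are smoothed. Let $B_0'\subset B_0$ be the open set on which all boundary nodes have slope zero.

\begin{lemma}\label{lem:eta}
Over a small chart $U$ around $b_0\in B'_0$ there are trivializations of $\cK_i$ on the necks, and sections $\eta_{v,i}$ on the thick pieces with divisor $\sum_am_{a,i}w_a$. They are smooth, holomorphic on each curve and real on the boundary, and the section is $1$ at $z_0$. At the two ends of a neck $e$ from $v$ to $v'$ we have
\[
\eta_{v,i}=x_e^{m_{e,i}},\qquad \eta_{v',i}=y_e^{-m_{e,i}}.
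\]
\end{lemma}

\begin{proof}
Use these formulas to glue $\mathcal O(\sum m_{a,i}w_a)$ on the thick part to the trivial bundles on the necks. Do the same with the conjugate data on the other half of the double. This works over the complex chart of which $U$ is a real part. By \eqref{slope}, the resulting bundle has the same degrees as $\cK_i$. So on each curve there is a unique isomorphism between the two which is the identity at $z_0$. It is real by uniqueness. It depends holomorphically on the point of the complex chart, because $H^1(\hat\Sigma,\mathcal O)=0$.
\end{proof}

\section{Toric Models and the Compactifications}\label{sec:models}

\subsection{Toric Models}
A \emph{slope tree} $\Gamma$ is a finite rooted tree with a vector $m_e\in\Z^q$ on each edge. The slope tree of $b\in B_0'$ is its dual tree, with all disc components collapsed to the root. Let $\sE$ be the set of edges. On the torus $\C_*^{\sE}$, with coordinates $\sigma_e$, define for each vertex $v$
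\[
\rho_{v,i}=\prod_{e\in[{\rm root},v]}\sigma_e^{m_{e,i}}.
\]
Let $Y^{\log}_\Gamma$ be the closure of the image of $\C_*^\sE$ under the functions $\sigma_e$ and $\rho_{v,i}$. Its normalization is the affine toric variety of the cone
\[
\mathsf c_\Gamma=\Big\{\ell\in\R^{\sE}_{\ge0}\ \Big|\ \sum_{e\in[{\rm root},v]}m_{e,i}\ell_e\ge0\text{ for all }v,i\Big\}.
\]

\begin{definition}\label{def:model}
A \emph{model} $Y$ assigns to each slope tree a toric variety $Y_\Gamma$ with torus $\C_*^\sE$, and a proper map $Y_\Gamma\to Y_\Gamma^{\log}$ extending the identity of the torus. The variety is covered by invariant affine open sets, but need not be normal. We require the following.
\begin{enumerate}
\item[(a)] Suppose $\Gamma'$ is isomorphic to the tree obtained by collapsing a subset $\sE_0\subset\sE$, possibly empty. Then the induced isomorphism of tori extends to an isomorphism of $\{\sigma_e\ne0\text{ for }e\in\sE_0\}\subset Y_\Gamma$ with $Y_{\Gamma'}\times\C_*^{\sE_0}$.
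\item[(b)] If all slopes vanish, then $Y_\Gamma=\C^\sE$.
\end{enumerate}
The model is \emph{multiplicative} if $Y_{\Gamma'\vee\Gamma''}=Y_{\Gamma'}\times Y_{\Gamma''}$, where $\vee$ identifies the roots.
\end{definition}

The varieties $Y^{\log}_\Gamma$ form a multiplicative model. Indeed, where $\sigma_e\ne0$ for $e\in\sE_0$, the functions $\rho$ of $\Gamma$ and of $\Gamma'$ differ by monomials in these $\sigma_e$.

\begin{lemma}\label{lem:smooth}
There is a multiplicative model $Y^{\rm sm}$ in which all the varieties are smooth.
\end{lemma}

\begin{proof}
The face $\mathsf c_\Gamma\cap\{\ell_e=0\}$ is $\mathsf c_{\Gamma/e}$. We construct smooth fans with support $\mathsf c_\Gamma$, invariant under ${\rm Aut}(\Gamma)$ and restricting to the fans of the trees $\Gamma/e$, by induction on the number of edges. If all slopes vanish, we take the orthant. If the root has valence at least two, we take the product of the fans of the branches. These choices agree when both apply, and they restrict correctly by induction.

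In the remaining case, the fans of the trees $\Gamma/e$ form a smooth invariant fan $\Delta_\partial$. Go through the faces of $\mathsf c_\Gamma$ not contained in a coordinate hyperplane, in order of increasing dimension. Subdivide each by coning its subdivided boundary from the sum of the primitive generators of its extremal rays. This gives an invariant fan containing $\Delta_\partial$. Now resolve its toric variety by a resolution which is an isomorphism over the smooth locus and commutes with smooth morphisms \cite[Theorem 3.36]{Ko}. The torus and ${\rm Aut}(\Gamma)$ act on the resolution. So it is given by a smooth invariant subdivision, and this still contains $\Delta_\partial$.
\end{proof}

\subsection{The Compactification Associated to a Model}
Fix a model $Y$. For a chart $U$ around $b_0\in B_0'$ with slope tree $\Gamma$, put
\[
B_U=\{(z,b)\in Y_\Gamma\times U\mid \sigma_e(z)=\sigma_e(b)\text{ for all }e\in\sE\}.
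\]
This is an open subset of $Y_\Gamma\times[0,\infty)^c\times\R^n$. Near a curve lying in two charts, the parameters of its interior nodes are related by $\sigma_e'=a_e(b)\sigma_e$ with $a_e\neq0$. After using Definition \ref{def:model} (a), we identify the two spaces by
\begin{equation}\label{transition}
(z,b)\mapsto(a(b)\cdot z,b).
\end{equation}
These maps are the identity over the dense set of smooth curves, so they satisfy the cocycle condition. We obtain a Hausdorff space $\pi:B\to B'_0$. The action of $\cG$ lifts to $B$ by the same formula. If $Y$ is smooth, then $B$ is a smooth $\cG$-manifold with corners.

On the curves parametrized by $B_U$ define a section $t_i$ of $\cK_i$ by
\begin{equation}\label{deft}
t_i=\begin{cases}\rho_{v,i}\,\eta_{v,i}&\text{on the thick piece }v,\\
\rho_{v,i}\,x_e^{m_{e,i}}&\text{on the neck $e$ from $v$ to $v'$, if }m_{e,i}\ge0,\\
\rho_{v',i}\,y_e^{-m_{e,i}}&\text{on the same neck, if }m_{e,i}\le0.\end{cases}
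\end{equation}
Here $\rho_{v,i}=1$ on the disc components. The formulas agree on overlaps because $\rho_{v',i}=\rho_{v,i}\sigma_e^{m_{e,i}}$ on the torus. On a smooth curve, $t_i$ is the unique real holomorphic section with divisor $\sum m_{a,i}w_a$ and value $1$ at $z_0$. By density, $t=(t_i)$ is independent of the chart and is $\cG$-invariant. It has no zero on the boundary. We write $t_b$ for its restriction to the curve $\Sigma_b$ of $b\in B$.

\begin{definition}
Let $\cS=\{(b,u)\mid b\in B,\ (\pi(b),u)\in\cF,\ t_u=t_b\}$ and $\cM^Y=\cS/\cG$. For the models $Y^{\log}$ and $Y^{\rm sm}$ we write $\cM^{\log}$ and $\cM^{\rm sm}$.
\end{definition}

\begin{lemma}\label{lem:compact}
The map $\cS\to\cF$ is proper. Hence $\cG$ acts properly on $\cS$ with finite stabilizers, and $\cM^Y$ is compact and Hausdorff.
\end{lemma}

\begin{proof}
Let $(b_n,u_n)\in\cS$ with $(\pi(b_n),u_n)\to(b',u)$ in $\cF$. We first show that $b'\in B_0'$. Let $e$ be a boundary node of $\Sigma_{b'}$. For large $n$, the corresponding neck of $\Sigma_{b_n}$ is mapped into $X\setminus\cD$. Consider the part of $\Sigma_{b_n}$ beyond the middle of this neck. By \eqref{deft}, its disc portions meet $\cD_i$ at marked points with orders $m_{a,i}$, and at interior nodes $e'$ with orders $m_{e',i}$. By \eqref{slope}, the tree of spheres attached at $e'$ has intersection number $\sum m_{a,i}-m_{e',i}$, the sum being over its marked points. So the intersection number of this part with $\cD_i$ is the sum of the $m_{a,i}$ over its marked points. It also equals $\sum_{\Sigma_v\subset\Sigma_e}n_{v,i}$. Thus $m_e=0$.

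Now write $b_n=(z_n,\pi(b_n))$ in a chart around $b'$. By Lemma \ref{lem:cont}, $t_{b_n}=t_{u_n}$ converges to $t_u$. Evaluating on the thick pieces shows that each $\rho_{v,i}(z_n)$ converges. Since $Y_\Gamma\to Y_\Gamma^{\log}$ is proper, $z_n$ subconverges, and the limit lies in $\cS$. The other assertions follow from Lemma \ref{lem:F} and Gromov compactness.
\end{proof}

The space $\cM^Y$ can be described without framings. Let $u$ be a stable map whose boundary nodes have slope zero, and choose coordinates $x_e,y_e$ at its nodes. Then $\eta^u_{v,i}=\phi_{u,i}^{-1}\eta_{v,i}$ extends to a meromorphic section of $u^*\cL_i$ on $\Sigma_v$. These sections are determined by their divisors, the equality of leading coefficients at the two branches of each node, and the conditions that they are real multiples of $f_i$ on the boundary and equal $f_i$ at $z_0$. The points of $\cM^Y$ over $u$ are the points $z\in Y_\Gamma$ with
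\begin{equation}\label{points}
\sigma(z)=0,\qquad f_i\circ u|_{\Sigma_v}=\rho_{v,i}(z)\,\eta^u_{v,i}\quad\text{for all }v,i,
\end{equation}
modulo ${\rm Aut}(u)$. A sequence $(u_n,z_n)$ converges to $(u,z)$ if $u_n\to u$ and $z_n\to z$. Here $z_n$ is regarded, by Definition \ref{def:model} (a), as a point of $Y_\Gamma$ lying over the gluing parameters of the source of $u_n$. Two systems of neck coordinates with the same limit give gluing parameters whose ratios tend to $1$. So this description is independent of $\Omega_0$.

\begin{lemma}\label{lem:top}
The map $\cM^Y\to\cM$ identifies an open subset with $\cM^\circ$. For $Y=Y^{\log}$ it is a closed embedding. If $Y$ is multiplicative, then $\cM^Y$ has property {\rm(3)} of Theorem \ref{thm1}.
\end{lemma}

\begin{proof}
The vanishing of all slopes is an open condition. Where it holds, $B=B_0$ by Definition \ref{def:model} (b), and \eqref{points} says that $u\in\cM^\circ$. Conversely all slopes of an element of $\cM^\circ$ vanish. This proves the first claim. The second holds because \eqref{points} determines the point $z\in Y_\Gamma^{\log}$.

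Cutting at a boundary node gives stable maps $u',u''$ with $\Gamma=\Gamma'\vee\Gamma''$. The vanishing of the slope says that each half has the intersection numbers prescribed by its marked points. On the disc components \eqref{points} reads $\eta^u_{v,i}=f_i\circ u$, so the sections $\eta^u$ restrict to $\eta^{u'}$ and $\eta^{u''}$. Hence $z=(z',z'')$ satisfies \eqref{points} if and only if $z'$ and $z''$ do. Also ${\rm Aut}(u)={\rm Aut}(u')\times{\rm Aut}(u'')$. We obtain a bijection with the union of the fiber products, and it preserves convergence in both directions.
\end{proof}

\section{The Lifting Problem and the Main Analytical Result}\label{sec:lift}

\subsection{Parameter Spaces}
A \emph{parameter space} is a manifold with corners $A$, with a smooth map to $B_0$ and an atlas of charts $(\tau_1,\dots,\tau_h,\mathsf y)$, where each $\tau_j$ is complex or non-negative real, and $\mathsf y\in\R^n$. We require that each $\sigma_e$ is a monomial in the $\tau_j$ times a nowhere vanishing smooth function. Under a change of chart, the $\tau_j$ vanishing at a given point are permuted and multiplied by nowhere vanishing smooth functions. Group actions are required to have the same local form. Examples are the space $B$ of a smooth model, with its toric coordinates, and open subsets of $B_0\times V$ for a representation $V$.

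Write $\tau_j=\exp(-T_j-\sqrt{-1}\theta_j)$. A chart is stratified by the set of vanishing $\tau_j$.

\begin{definition}
A function $F$ on a chart is \emph{admissible} if the following hold on each relatively compact subset.
\begin{enumerate}
\item[(A1)] On each stratum $F$ is smooth, and each of its derivatives in the variables $T_j,\theta_j,\mathsf y$ is bounded.
\item[(A2)] $\big|F-F|_{\tau_j=0}\big|\le C|\tau_j|^\gamma$ for all $j$ and some $C,\gamma>0$.
\end{enumerate}
\end{definition}

Smooth functions are admissible. Following \cite{FOOO2}, we use the \emph{double log coordinates} $\hat\tau_j=e^{-\sqrt{-1}\theta_j}/\log T_j$ near $\tau_j=0$.

\begin{lemma}\label{lem:dl}
Admissible functions are smooth in the coordinates $(\hat\tau,\mathsf y)$. These coordinates define a smooth structure $A^{\rm dl}$ on $A$, and group actions on $A$ remain smooth.
\end{lemma}

\begin{proof}
On a cube of fixed size we have $\|F\|_{C^N}\le C\|F\|_{C^0}^{1/2}\|F\|_{C^{2N}}^{1/2}$. Apply this to $F-F|_{\tau_j=0}$ in the variables $(T,\theta,\mathsf y)$. Every derivative of this difference is $O(e^{-\gamma T_j/2})$. In particular, a derivative of $F$ involving $T_j$ or $\theta_j$ for all $j\in I$ is $O(e^{-\gamma\max_IT_j/2})$. Derivatives in $\hat\tau_j$ are combinations of those in $T_j,\theta_j$, with coefficients of polynomial growth in $T_j$. So all derivatives of $F$ in $(\hat\tau,\mathsf y)$ extend continuously over the lower strata, and $F$ is smooth.

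If $\tau'=a\tau$ with $a$ smooth and nowhere zero, then
\[
\hat\tau'=\frac a{|a|}\cdot\frac{\hat\tau}{1+|\hat\tau|\log\big(1-e^{-1/|\hat\tau|}\log|a|\big)}.
\]
This is smooth, since $e^{-1/|\hat\tau|}$ and $|\hat\tau|e^{-1/|\hat\tau|}$ are smooth. The same formula applies when $a$ depends on a group element.
\end{proof}

\subsection{The Equation}
By (i) and (ii), the map
\begin{equation}\label{logtangent}
TX\oplus\C^q\to\bigoplus_i\cL_i,\qquad(\xi,\zeta)\mapsto(\nabla_\xi f_i+\zeta_if_i)_i
\end{equation}
is complex linear and surjective. Its kernel is the \emph{log tangent bundle} $TX(-\log\cD)$. Fix a complex linear projection ${\rm pr}$ onto it.

Let $A$ be a parameter space and $\cC_A$ the pull back of $\cC$. Let $t=(t_i)$ be smooth sections of the $\cK_i$ over $\cC_A$ with no zero on the boundary of any curve. Define
\begin{equation}\label{defZ}
Z=\{(c,x,\phi)\mid c\in\cC_A,\ x\in X,\ \phi_i:\cL_{i,x}\xrightarrow{\ \cong\ }\cK_{i,c},\ \phi_i(f_i(x))=t_i(c)\text{ for all }i\}.
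\end{equation}
The derivative of $(x,\phi)\mapsto(\phi_if_i(x))$ is \eqref{logtangent}, composed with $\phi$. So this map is a submersion, and $Z\to\cC_A$ is locally its pull back by $t$. Thus near each of its points, including those over the nodes, $Z$ is a product $\cC_A\times\R^{\dim X}$. Its vertical tangent bundle is $TX(-\log\cD)$. Where no $t_i$ vanishes, $Z=\cC_A\times(X\setminus\cD)$, so the Lagrangian boundary conditions make sense.

For a section $\tilde u=(u,\phi)$ of $Z$ over $\Sigma_b$, the form $\dbar\tilde u=(\dbar_Ju,\phi^{-1}\dbar\phi)$ takes values in $TX\oplus\C^q$. Differentiating the equation in \eqref{defZ} and using (i), we see that its image under \eqref{logtangent} is $\phi^{-1}\dbar t$. Hence
\begin{equation}\label{key}
\text{if $t$ is holomorphic on $\Sigma_b$, then }\ {\rm pr}\,\dbar\tilde u=\dbar\tilde u.
\end{equation}

Let $Z^\circ$ be the part of $Z$ over the interior points of the curves which are not nodes. Let $E$ be a finite dimensional vector space, with a linear map $P$ to the compactly supported smooth sections of $\Lambda^{0,1}\otimes TX(-\log\cD)$ on $Z^\circ$. A \emph{solution} is a triple $(b,\tilde u,\fe)$ with $b\in A$, $\fe\in E$ and
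\begin{equation}\label{eq}
{\rm pr}\,\dbar\tilde u+P(\fe)(\tilde u)=0.
\end{equation}
Here $\tilde u$ is a continuous section over $\Sigma_b$, smooth away from the nodes and corners, which satisfies the boundary conditions. Solutions converge if $b$ and $\fe$ converge and $\tilde u$ converges uniformly. A solution is \emph{regular} if the linearization of \eqref{eq} in $(\tilde u,\fe)$, with $b$ fixed, is surjective. We use the function spaces of Section \ref{sec:proof}.

The map $TX(-\log\cD)\to TX$ is an isomorphism away from $\cD$, and $\det TX(-\log\cD)=\det TX\otimes\bigotimes\cL_i^{-1}$ compatibly with the trivializations $f_i$. So the linearization has index
\begin{equation}\label{index}
N=\operatorname{ind}(D_u\dbar_J)-2\sum_i\beta\cdot\cD_i+\dim E.
\end{equation}

At a regular solution we can choose a map $\kappa$ to $\R^N$ whose derivative is an isomorphism on the kernel of the linearization, and which is a linear function of $\fe$ and of the fiber coordinates of finitely many values $\tilde u(c_j(b))$. The $c_j$ are smooth local sections of $\cC_A$ through interior points which are not nodes.

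\begin{prop}\label{prop:main}
Near a regular solution all solutions are regular, and $(b,\kappa)$ is a homeomorphism onto an open subset of $A\times\R^N$. In these coordinates $\fe$ is admissible. So is $\tilde u(c)$ as a function of $(b,\kappa,c)$, for $c$ away from the nodes and corners.
\end{prop}

The proposition is proved in Section \ref{sec:proof}. The proof also applies when there are no line bundles, that is, to $Z=\cC_A\times X$.

By Lemma \ref{lem:dl}, these charts make the space of regular solutions a smooth manifold with corners, with a submersion to $A^{\rm dl}$. Indeed, the coordinate $\kappa$ of one chart is a smooth function of $b$, $\fe$ and finitely many values of $\tilde u$, so it is smooth in any other chart. If a Lie group acts on all the data, its action on the regular solutions is smooth for the same reason.

\section{Construction of the Global Kuranishi Chart}\label{sec:chart}

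\subsection{Reduction to a Compact Group}
Identify $\cG/G$ with the tuples of positive definite symmetric matrices of determinant one. The logarithm identifies this $G$-equivariantly with a representation $\mathfrak p$. The following is the averaging construction of Palais \cite{Pl}.

\begin{lemma}\label{lem:slice}
There is a continuous function $\chi\ge0$ on $\cF$ with compact support, positive somewhere on each orbit, which is locally a smooth function of $b$ and of finitely many values $u(c_j(b))$. The formula
\begin{equation}\label{Lambda}
\Lambda(\mathbf x)=\Big(\int_{\cG}\chi(g^{-1}\mathbf x)\,g_ig_i^{T}\,dg\Big)_{i},
\end{equation}
with each matrix normalized to have determinant one, defines a continuous equivariant map $\cF\to\cG/G$.
\end{lemma}

\begin{proof}
By unique continuation, the cokernel of a Cauchy--Riemann operator is spanned by forms supported away from the nodes and the boundary. So any point of $\cF$ is a regular solution for $Z=\cC\times X$ and a suitable $E$. By Proposition \ref{prop:main}, a neighborhood of it in $\cF$ is the closed subset $\{\fe=0\}$ of a chart with coordinates $(b,\kappa)$. Take a bump function of these coordinates. Since $\cF/\cG$ is compact, a finite sum of such functions is as required. The integral is locally over a compact set, by properness. Equivariance follows from the invariance of $dg$.
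\end{proof}

Let $\cS_1\subset\cS$ be the set where $\Lambda$ is the identity. Then $\cS=\cG\times_G\cS_1$. Hence $\cS_1$ is compact, and $\cM^Y=\cS_1/G$ is metrizable. Let $K$ be the image of $\cS_1$ in $B$.

\begin{definition}\label{def:ambient}
An \emph{ambient space} for $Y$ consists of the following $G$-equivariant data: a parameter space $A$; a vector bundle $\mathcal N\to A$ of rank $\dim A-\dim B_0$; a smooth section $\nu$ of $\mathcal N$; a homeomorphism over $B_0$ from a neighborhood of $K$ in $B$ onto $\nu^{-1}(0)$; and a smooth extension of $t$ to $\cC_A$ with no zero on the boundary.
\end{definition}

For a smooth model we take $A=B$ and $\mathcal N=0$.

\subsection{The Chart}

\begin{prop}\label{prop:chart}
If $Y$ has an ambient space, then $\cM^Y$ has a smooth global Kuranishi chart of virtual dimension $\operatorname{vdim}\cM-2\sum_i\beta\cdot\cD_i$.
\end{prop}

\begin{proof}
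Form $Z\to\cC_A$. If $\nu(b)=0$, then $t_b$ is holomorphic. By \eqref{key}, a solution with $\nu(b)=0$ and $\fe=0$ is a $J$-holomorphic map $u$ together with holomorphic isomorphisms $\phi_i$ carrying $f_i\circ u$ to $t_{b,i}$. Near $\cS_1$ such a map lies in $\cF$, and $\phi=\phi_u$ by uniqueness. Together with Lemma \ref{lem:cont}, this shows that near $\cS_1$ the map $(b,u)\mapsto(b,(u,\phi_u),0)$ is a homeomorphism
\begin{equation}\label{zeroset}
\cS\cong\{\text{solutions with }\nu(b)=0,\ \fe=0\}.
\end{equation}

At each point of $\cS_1$, choose finitely many compactly supported sections on $Z^\circ$ whose restrictions span the cokernel. By the Peter--Weyl theorem, we can approximate them by compactly supported sections lying in finite dimensional $G$-invariant subspaces. The approximations still span the cokernel, and by Proposition \ref{prop:main} they do so at nearby points. By compactness we obtain a representation $E$ and an equivariant map $P$ for which every point of $\cS_1$ is regular.

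Let $\cT$ be a small invariant neighborhood of $\cS_1$ in the space of regular solutions. It is a smooth $G$-manifold with corners of dimension $\dim A+N$. The stabilizers are finite on $\cS_1$, hence on $\cT$ if it is small enough. We also take $\cT$ so small that \eqref{zeroset} holds in it. Then $\cS\cap\cT$ is closed in $\cT$.

We claim that $\log\Lambda$ extends from $\cS\cap\cT$ to a smooth equivariant map $\lambda:\cT\to\mathfrak p$. Near any point of $\cG\times(\cS\cap\cT)$, the function $\chi(g^{-1}\mathbf x)$ is a smooth function of $g$, $b$ and finitely many values of $u$ at points depending smoothly on $(g,b)$. By Proposition \ref{prop:main}, the same expression defines a smooth function on an open subset of $\cG\times\cT$. A partition of unity gives a smooth extension to $\cG\times\cT$. Integrating it over a large compact subset of $\cG$ extends \eqref{Lambda} smoothly near any given point of $\cS\cap\cT$. Patch the logarithms of these local extensions and average over $G$. This proves the claim.

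Now put
\[
\mathcal E=E\oplus\mathcal N\oplus\mathfrak p,\qquad\mathfrak s=(\fe,\nu,\lambda).
\]
This section is smooth and invariant, and $\mathfrak s^{-1}(0)=\cS_1$ by \eqref{zeroset}. The virtual dimension is
\[
\dim A+N-\dim E-\operatorname{rank}\mathcal N-\dim\mathfrak p-\dim G=(\dim B_0-\dim\cG)+(N-\dim E).
\]
Lemma \ref{lem:B0} and \eqref{index} give the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Use the model of Lemma \ref{lem:smooth}. Lemmas \ref{lem:compact} and \ref{lem:top} give the topological assertions, including (3). Proposition \ref{prop:chart}, with $A=B$, gives (1). The evaluation maps are smooth by Proposition \ref{prop:main}.

The map $\cT\to B^{\rm dl}$ is a submersion, with local form $B^{\rm dl}\times\R^N\to B^{\rm dl}$. The corners of $B$ are given by the boundary nodes. The curves with an interior node correspond to the complement of the torus in $Y^{\rm sm}_\Gamma$, which is locally $\{\prod\tau_j=0\}$. Off this set, $t_i$ has divisor $\sum m_{a,i}w_a$, and $f_i\circ u=\phi_i^{-1}t_i$. This proves (2).

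Under the hypothesis of (4), all points of $\cS$ are regular solutions with $E=0$. So $\cS$ is a manifold with corners, on which $\cG$ acts smoothly and properly with finite stabilizers.
\end{proof}

\section{Proof of the Main Analytical Result}\label{sec:proof}

We prove Proposition \ref{prop:main} at a regular solution $(b_0,\tilde u_0,\fe_0)$. This section uses nothing from Section \ref{sec:chart} or from Lemma \ref{lem:cont}. All constants are independent of the lengths of the necks.

\subsection{Estimates on the Necks}
Choose fiber coordinates $\xi$ on $Z$ centered at the value of $\tilde u_0$ at each node and corner, in which the boundary conditions are linear. After rescaling $x_e$ and $y_e$, the necks $\{|x_e|,|y_e|\le1\}$ are as small as we wish. In particular they miss the support of $P$. Write $x_e=\exp(-r-\sqrt{-1}s)$. A neck is then $[0,T_e]\times S$, where $T_e=-\log|\sigma_e|$ and $S$ is $\R/2\pi\Z$ or $[0,\pi]$. An unsmoothed node gives two half infinite necks. A corner gives one, on which we put $y=0$. Let $d$ be the distance to the thick part.

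On a neck, \eqref{eq} has the form
\begin{equation}\label{neck}
\partial_r\xi+J(x,y,b,\xi)\,\partial_s\xi+H(x,y,b,\xi)=0,\qquad H(0,0,b,\xi)=0,
\end{equation}
with smooth $J$ and $H$. The term $H$ comes from the dependence of the trivialization of $Z$ on $(x,y)$. It vanishes at $x=y=0$ because $\partial_r$ and $\partial_s$ act on $x,y$ by multiplication by constants. So $H$ and its derivatives in $(r,s,b,\xi)$ are $O(e^{-d})$.

Let $J_0=J(0,0,b_0,0)$ and $D_0=\partial_r+J_0\partial_s$. With its boundary conditions, $J_0\partial_s$ is self-adjoint for a suitable inner product. For two transversal Lagrangians, this is where the compatibility of $J$ is used. The spectrum is discrete, and the kernel consists of constants. Fix $\delta>0$ such that $2\delta$ is smaller than $1$ and than the smallest absolute value $\delta_0$ of a nonzero eigenvalue, for all nodes and corners.

\begin{lemma}\label{lem:linear}
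For $\gamma=\delta$ or $2\delta$, and $\xi$ on a finite neck satisfying the boundary conditions,
\[
\|e^{\gamma d}\nabla\xi\|_{L^2_1}\le C\big(\|e^{\gamma d}D_0\xi\|_{L^2_1}+\|\xi\|_{L^2_2(\{d\le1\})}\big).
\]
\end{lemma}

\begin{proof}
Write $\xi=\xi^0+\xi^\perp$, where $\xi^0(r)$ is the projection to the kernel of $J_0\partial_s$. Then $\partial_r\xi^0=(D_0\xi)^0$, which gives the estimate for $\xi^0$. On the orthogonal complement, $D_0$ has a Green's function on $\R\times S$ of operator norm at most $e^{-\delta_0|r-r'|}$. Apply it to $\xi^\perp$, cut off near the two ends. Since $\gamma<\delta_0$, this bounds $\|e^{\gamma d}\xi^\perp\|_{L^2}$. The elliptic estimate on pieces of unit length then bounds two derivatives.
\end{proof}

\begin{lemma}\label{lem:decay}
If the necks are small enough, then every solution sufficiently close to $(b_0,\tilde u_0,\fe_0)$ satisfies $\|e^{2\delta d}\nabla\xi\|_{L^2_1}\le C$ on them. All derivatives of $\xi$ of positive order are $O(e^{-2\delta d})$.
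\end{lemma}

\begin{proof}
By the local elliptic estimates, $\xi$ is small in $L^2_2$ on each piece of unit length, and hence so is $J-J_0$. We have $D_0\xi=-(J-J_0)\partial_s\xi-H$, and $L^2_1$ is a module over $L^2_2$. In Lemma \ref{lem:linear}, the first term is absorbed by the left hand side, and the second is bounded because $2\delta<1$. For a half infinite neck, apply this to $[0,R]\times S$ with the weight $e^{2\delta\min(r,R-r)}$ and let $R\to\infty$. Higher derivatives follow from the local elliptic estimates.
\end{proof}

\subsection{Solving the Equation}
Choose a smooth section of $Z$ over the curves near $\Sigma_{b_0}$ which satisfies the boundary conditions, is $C^0$-close to $\tilde u_0$, and is zero on the necks. Use a fiberwise exponential map, linear in our coordinates on the necks and preserving the boundary conditions, to write nearby sections as vector fields $\xi$ along it. Identify the bundles in which \eqref{eq} takes its values, in such a way that the equation on the necks is \eqref{neck}. On $\Sigma_b$ we use the norms
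\[
\|\xi\|=\|\xi\|_{L^2_2(\{d\le1\})}+\|e^{\delta d}\nabla\xi\|_{L^2_1({\rm necks})},\qquad\|\zeta\|'=\|e^{\delta d}\zeta\|_{L^2_1},
\]
for vector fields which are continuous at the nodes and for forms, respectively. Let $\Phi_b(\xi,\fe)$ be the pair consisting of the left hand side of \eqref{eq} and the value of $\kappa$.

The norm $\|\xi\|$ bounds $\xi$ in $L^2_2$ on each piece of unit length. Every term of \eqref{neck} contains a factor $\nabla\xi$ or a factor which is $O(e^{-d})$. Therefore $\Phi_b$ is smooth, and on bounded sets of sections with values in our charts its derivatives are bounded independently of $b$.

Let $\xi_0$ represent $\tilde u_0$. Define $\xi_b$ by \emph{pre-gluing}: use $\xi_0$ on the thick part, use its two branches on the two halves of each neck, and interpolate to the value at the node within distance $1$ of the middle. By Lemma \ref{lem:decay}, the interpolation creates an error of weighted norm $O(e^{-\delta T_e/2})$. Replacing $y=0$ by $y=\sigma_e/x$ on the first half of the neck, and likewise on the second, creates a smaller error. Thus
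\begin{equation}\label{error}
\|\Phi_b(\xi_b,\fe_0)-(0,\kappa_0)\|\le C\Big(|b-b_0|+\sum_e|\sigma_e(b)|^{\delta/2}\Big),
\end{equation}
where $\kappa_0$ is the value of $\kappa$ at the central solution.

\begin{lemma}\label{lem:inverse}
For $b$ near $b_0$, the derivative $D\Phi_b$ at $(\xi_b,\fe_0)$ has a uniformly bounded inverse.
\end{lemma}

\begin{proof}
On the necks, this operator differs from $D_0$ by a small multiple of $\partial_s$ and by a term of order zero whose coefficients are $O(e^{-2\delta d})$. On $\{d\ge R\}$ the latter has operator norm $O(e^{-\delta R})$. So Lemma \ref{lem:linear} and the local elliptic estimates give, for a fixed large $R$,
\[
\|\xi\|\le C\big(\|D\Phi_b(\xi,\fe)\|+\|\xi\|_{L^2(\{d\le R\})}+|\fe|\big).
\]
Suppose that $b_n\to b_0$, $\|\xi_n\|+|\fe_n|=1$ and $D\Phi_{b_n}(\xi_n,\fe_n)\to0$. A subsequence converges weakly on compact sets to a pair $(\xi,\fe)$ of finite norm on $\Sigma_{b_0}$. It is nonzero by the displayed inequality. The oscillation of $\xi_n$ on the part $\{d\ge R'\}$ of a neck is $O(e^{-\delta R'})$, so $\xi$ is continuous at the nodes. Hence $(\xi,\fe)$ lies in the kernel of $D\Phi_{b_0}$, contrary to the choice of $\kappa$. So $D\Phi_b$ is uniformly bounded below. It has index zero, because the index is unchanged by linear gluing.
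\end{proof}

By \eqref{error} and the implicit function theorem, there is $\epsilon>0$ with the following property. For $(b,\kappa)$ near $(b_0,\kappa_0)$, the equation $\Phi_b=(0,\kappa)$ has a unique solution $(\xi_{b,\kappa},\fe_{b,\kappa})$ in the $\epsilon$-ball around $(\xi_b,\fe_0)$. On this ball $D\Phi_b$ has a uniformly bounded inverse, so the solution is regular. Moreover, the distance from any point of the ball to the solution is bounded by a constant times the error at that point.

Conversely, a solution which is close enough to the central one in the uniform sense lies in this ball. Indeed, on $\{d\le R\}$ it is close to $\xi_b$ in $L^2_2$ by the local elliptic estimates. On $\{d\ge R\}$ both have norm $O(e^{-\delta R})$ by Lemma \ref{lem:decay}. Thus $(b,\kappa)$ is a continuous bijection from a neighborhood of the central solution onto an open set.

\subsection{Dependence on the Parameters}
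We first prove (A1). Fix $b_1$ near $b_0$. Let $b$ vary in the stratum of $b_1$, in a small ball of fixed radius in the coordinates $(T_j,\theta_j,\mathsf y)$. Since $\sigma_e$ is a monomial times a nowhere vanishing smooth function, the difference
\[
\Delta_e=\log\sigma_e(b_1)-\log\sigma_e(b)
\]
has bounded derivatives of all orders in these coordinates, for every finite neck. Identify $\Sigma_{b_1}$ with $\Sigma_b$ by the trivialization of the thick part, and on the finite necks by
\begin{equation}\label{stretch}
r+\sqrt{-1}s\longmapsto r+\sqrt{-1}s+\vartheta(r)\Delta_e.
\end{equation}
Here $\vartheta$ passes from $0$ to $1$ on an interval of fixed length in the middle of the neck. The weights change by a bounded factor.

After this identification the maps $\Phi_b$ are defined on one Banach space. Their coefficients change through $b$, through $\Delta_e$, and through the multiplication of $x$ and $y$ by $e^{-\vartheta\Delta_e}$ and $e^{(\vartheta-1)\Delta_e}$. So $\Phi_b(\xi,\fe)$ is jointly smooth in $(b,\xi,\fe)$, with all derivatives bounded independently of $b_1$. Differentiate the equation $\Phi_b(\xi_{b,\kappa},\fe_{b,\kappa})=(0,\kappa)$ and use the bounded inverse. By induction, all derivatives of the solution in $(T_j,\theta_j,\mathsf y,\kappa)$ are bounded in our norm. Elliptic regularity for the differentiated equations bounds them in $C^m$, for every $m$, on compact sets away from the nodes and corners. This proves (A1).

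For (A2), let $b'$ be obtained from $b$ by setting $\tau_j=0$. If $\sigma_e(b')\ne0$, then $\sigma_e(b)/\sigma_e(b')=1+O(|\tau_j|)$, and we identify the two necks by \eqref{stretch}. If $\sigma_e(b')=0\ne\sigma_e(b)$, then $|\sigma_e(b)|\le C|\tau_j|$, and we pre-glue $\xi_{b',\kappa}$ on this neck. Lemma \ref{lem:decay} applies to $\xi_{b',\kappa}$. So, exactly as in \eqref{error}, we obtain an approximate solution of $\Phi_b=(0,\kappa)$ in the $\epsilon$-ball, with error $O(|\tau_j|^{\delta/2})$. Its distance to $(\xi_{b,\kappa},\fe_{b,\kappa})$ is therefore $O(|\tau_j|^{\delta/2})$. This proves (A2).

Our norm dominates the supremum norm. So the last estimate, together with the continuity on each stratum, shows that $\xi_{b,\kappa}$ depends continuously on $(b,\kappa)$ for uniform convergence on the whole curve. This completes the proof of Proposition \ref{prop:main}.\qed

\section{The RGW and Log Compactifications}\label{sec:RGW}

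\subsection{Complete Intersection Models}

\begin{lemma}\label{lem:lci}
If every $Y_\Gamma$ is a local complete intersection, then $Y$ has an ambient space.
\end{lemma}

\begin{proof}
Locally $B$ is the zero set, in an open subset $W$ of $\C^M\times[0,\infty)^c\times\R^n$, of a regular sequence of polynomials generating the ideal of an invariant affine piece of $Y_\Gamma$. Let $F$ denote their real and imaginary parts. Consider the smooth functions on $W$ modulo the ideal generated by $F$. Changes of the affine embedding are polynomial maps. For an embedding by characters, the maps \eqref{transition} act by diagonal matrices which depend smoothly on the point and preserve the ideal. So these quotients form a sheaf $\mathcal O$ on $B$, with partitions of unity and a smooth action of $G$.

Choose finitely many compactly supported sections of $\mathcal O$ which separate the points of $K$ and which include, near each point of $K$, the coordinates of some $W$. Convolve them with matrix coefficients of $G$ approximating the delta function. The results have $C^1$-close local representatives, and lie in a finite dimensional representation. We obtain an equivariant map $\Psi:B\to B_0\times V$ over $B_0$. It is injective near $K$, and its local extensions to the sets $W$ are embeddings preserving the boundary defining functions. We identify a neighborhood of $K$ with its image, which is closed in an invariant open set $A\subset B_0\times V$.

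Let $I$ be the invariant ideal sheaf of smooth functions on $A$ whose pull back vanishes in $\mathcal O$. It is locally generated by an extension of $F$ and by the equations of $\Psi(W)$. These form a map $F'$ with $\dim V$ components, since $\dim B=\dim B_0$. The derivative $dF'$ is surjective on the dense subset of $B$ lying over the smooth curves.

Apply the same convolution to cut-off local generators of $I$. The results lie in $I$ and still generate it near $K$. After shrinking $A$, we get an equivariant map $F''$ to an orthogonal representation, whose components generate $I$. Locally $F''=QF'$ and $F'=Q'F''$ for smooth matrices $Q,Q'$. Differentiating $(Q'Q-1)F'=0$ along $B$ and using density gives $Q'Q=1$ on $B$. So $Q$ is injective there. Its image equals the image of $dF''$ on a dense subset, and is therefore independent of the choices and $G$-invariant.

Approximate the orthogonal projection onto this image by a smooth equivariant family of projections $\Pi$, defined near $K$ in $A$. Put $\mathcal N=\operatorname{Im}\Pi$ and $\nu=\Pi F''=(\Pi Q)F'$. The map $\Pi Q$ is an isomorphism onto $\mathcal N$ near $K$. So $\nu^{-1}(0)=B\cap A$ after shrinking $A$ again.

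Finally, the functions $\rho_{v,i}$ extend locally to smooth functions on $A$. By \eqref{deft}, $t$ then extends locally on $\cC_A$. Patch these extensions, average over $G$, and shrink $A$ so that no zero appears on the boundary.
\end{proof}

The section $\nu$ is transversal to zero over the smooth curves. Over them, the chart of Proposition \ref{prop:chart} is thus the ordinary thickened moduli space, enlarged by directions which are cut out transversally.

From now on $q=1$, and we drop the index $i$.

\begin{lemma}\label{lem:log}
$Y^{\log}_\Gamma$ is a complete intersection.
\end{lemma}

\begin{proof}
Put $n=|\sE|$. The space of all $(\sigma_e,\rho_v)$ with $\rho_{\rm root}=1$ has dimension $2n$. For each edge $e$ from $v$ to $v'$, impose the equation
\[
\rho_{v'}=\rho_v\sigma_e^{m_e}\quad\text{if }m_e\ge0,\qquad\rho_v=\rho_{v'}\sigma_e^{-m_e}\quad\text{if }m_e<0.
\]
Let $W$ be the scheme defined by these $n$ equations. Where no $\rho_v$ vanishes, the equations express $\rho$ in terms of $\sigma$. This open part is smooth and irreducible of dimension $n$, and the torus is dense in it.

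Consider the locus where $\rho_v=0$ exactly for $v$ in a nonempty set $\mathsf S$. If it is nonempty, then $\sigma_e=0$ on the edges joining $\mathsf S$ to its complement. The free parameters are the $\sigma_e$ of the other edges, and one value of $\rho$ for each component of the complement not containing the root. A forest has as many edges as vertices minus components. So the dimension is $n$ minus the number of components of $\mathsf S$, which is less than $n$.

Hence $W$ is a complete intersection of dimension $n$. It is Cohen--Macaulay, so it is irreducible and, being generically reduced, reduced. Thus $W=Y_\Gamma^{\log}$.
\end{proof}

\subsection{The RGW Model}
Let $Y_\Gamma^{\rm RGW}$ be the closure of the torus in $Y^{\log}_\Gamma\times\prod_{v,v'}\C P^1$, where the last coordinates are the ratios $[\rho_v:\rho_{v'}]$ for all pairs of vertices. Multiplying the $\rho_v$ by units, or repeating some of them, does not change this closure. So $Y^{\rm RGW}$ is a model.

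At a point of $Y_\Gamma^{\rm RGW}$ the ratios divide the vertices into levels $\lambda(v)\in\{0,\dots,h\}$. The root has level $0$, and $\lambda(v)<\lambda(v')$ exactly when $\rho_{v'}/\rho_v=0$. Choose a vertex $v_j$ on each level, with $v_0$ the root, and put
\[
\tau_j=\rho_{v_j}/\rho_{v_{j-1}},\qquad c_v=\rho_v/\rho_{v_{\lambda(v)}}\in\C_*.
\]
An affine neighborhood of the point is the closure of the torus in the coordinates $(\sigma,\tau,c)$. On it, for an edge $e$ from $v$ to $v'$, we have
\begin{equation}\label{RGWeq}
\sigma_e^{m_e}=\frac{c_{v'}}{c_v}\,\tau_{\lambda(v)+1}\cdots\tau_{\lambda(v')}\quad\text{if }m_e>0,\qquad c_v=c_{v'}\quad\text{if }m_e=0.
\end{equation}
In the first case $\lambda(v)\le\lambda(v')$, and in the second $\lambda(v)=\lambda(v')$. If $m_e<0$, the first equation holds with $v,v'$ exchanged and with $-m_e$ as the exponent. For $l=0$, these are the consistency equations of \cite[Section 8]{DF2}.

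\begin{lemma}\label{lem:RGW}
The equations \eqref{RGWeq} define $Y_\Gamma^{\rm RGW}$ in this neighborhood, and it is a local complete intersection. If $l=0$ and $J$ is as in \cite{DF1}, then $\cM^{Y^{\rm RGW}}$ is the RGW compactification.
\end{lemma}

\begin{proof}
The equations with $m_e=0$ are independent, because $\Gamma$ is a tree. They define a smooth variety with coordinates $\tau$, $c$ and the $\sigma_e$ of slope zero. The other equations define a finite flat cover of it, which is a complete intersection and is \'etale where $\prod\tau_j\ne0$. So this cover is reduced, and its part over $\prod\tau_j\ne0$ is dense. On that part $(\tau,c)$ is determined by $\sigma$, and the torus is dense in it. This proves the first assertion.

By \eqref{RGWeq}, a point with $\sigma=0$ consists of a level function and of constants $c_v$, up to a common factor on each positive level. The level increases along edges of positive slope and decreases along edges of negative slope. Along edges of slope zero both the level and $c_v$ are constant. Now read \eqref{points}, recalling that $\cL|_\cD$ is the normal bundle and that near $\cD$ the section $f$ is the normal coordinate. A component of level $0$ meets $\cD$ only at nodes, with orders $|m_e|$. A component of positive level lies in $\cD$ and carries the meromorphic section $c_v\eta_v^u$ of the normal bundle. Its zeros and poles are at the nodes, with the orders given by the slopes. Sections on the same level agree at the nodes joining them, and each positive level is taken modulo $\C_*$. These are exactly the elements of the RGW compactification, as recalled in \cite[Section 8]{DF2}. So we have a bijection.

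Convergence in the RGW topology of \cite{DF1} means the following. The stable maps converge. On each level of the limit, the normal components converge to the sections of the limit after division by one constant. The constant of a higher level is of smaller order than that of a lower level, whenever the two belong to the same level of the terms of the sequence.

Let $(u_n,z_n)\to(u,z)$ in our space. The levels of $u_n$ are unions of consecutive levels of $u$, separated at the indices with $\tau_j(z_n)=0$. Consider a level of $u_n$ which begins at the level $j_0$ of $u$. By \eqref{deft}, its normal component on a thick piece $v$ of level $j$ is
\[
\tau_{j_0+1}(z_n)\cdots\tau_j(z_n)\,c_v(z_n)\,\phi_{u_n}^{-1}\eta_v.
\]
Divide by the product of the $\tau$'s, each of which tends to zero. By Lemma \ref{lem:cont}, the result converges to $c_v(z)\eta_v^u$. So the bijection is continuous. Our space is compact, and the RGW compactification is metrizable by \cite{DF1}. Hence the bijection is a homeomorphism.
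\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Discs and strips with boundary marked points are the polygons with $l=0$ and with no corner or two corners. By Lemmas \ref{lem:lci}, \ref{lem:log} and \ref{lem:RGW}, the models $Y^{\rm RGW}$ and $Y^{\log}$ have ambient spaces. Proposition \ref{prop:chart} gives the global charts, and Lemma \ref{lem:top} gives the remaining assertions about $\cM^{\log}$.
\end{proof}

\begin{thebibliography}{FOOO2}
\bibitem[AMS]{AMS} M. Abouzaid, M. McLean and I. Smith, \emph{Complex cobordism, Hamiltonian loops and global Kuranishi charts}, arXiv:2110.14320.
\bibitem[AW]{AW} D. Abramovich and J. Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).
\bibitem[CH]{CH} S. Chanda and A. Hirschi, \emph{A contact homotopy type}, arXiv:2511.01821.
\bibitem[DF1]{DF1} A. Daemi and K. Fukaya, \emph{Monotone Lagrangian Floer theory in smooth divisor complements: I}, arXiv:1808.08915.
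\bibitem[DF2]{DF2} A. Daemi and K. Fukaya, \emph{Monotone Lagrangian Floer theory in smooth divisor complements: II}, arXiv:1809.03409.
\bibitem[DF3]{DF3} A. Daemi and K. Fukaya, \emph{Monotone Lagrangian Floer theory in smooth divisor complements: III}, arXiv:2211.02095.
\bibitem[FOOO1]{FOOO1} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves}, arXiv:1603.07026.
\bibitem[FOOO2]{FOOO2} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Corrigendum of ``Construction of Kuranishi structures on the moduli spaces of pseudo holomorphic disks I''}, arXiv:2403.19683.
\bibitem[FP]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997).
\bibitem[HH]{HH} A. Hirschi and K. Hugtenburg, \emph{Open-closed Deligne--Mumford field theories: geometric foundations}, arXiv:2501.04687.
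\bibitem[Io]{Io} E.-N. Ionel, \emph{GW invariants relative normal crossing divisors}, arXiv:1103.3977.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166 (2007).
\bibitem[Pa]{Pa} B. Parker, \emph{Holomorphic curves in exploded manifolds: virtual fundamental class}, arXiv:1512.05823.
\bibitem[Pd]{Pd} J. Pardon, \emph{Representability in non-linear elliptic Fredholm analysis}, arXiv:2401.00184.
\bibitem[Pl]{Pl} R. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. 73 (1961).
\bibitem[Ra1]{Ra1} M. Rabah, \emph{Fukaya algebra over $\Z$}, arXiv:2411.14657.
\bibitem[Ra2]{Ra2} M. Rabah, \emph{A Lagrangian Floer theory over the integers and finite fields}, arXiv:2611.16410.
\bibitem[Te]{Te} M. Farajzadeh-Tehrani, \emph{Pseudoholomorphic curves relative to a normal crossings symplectic divisor: compactification}, arXiv:1710.00224.
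\bibitem[TMZ]{TMZ} M. Farajzadeh-Tehrani, M. McLean and A. Zinger, \emph{Normal crossings singularities for symplectic topology}, Adv. Math. 339 (2018).
\bibitem[Xu]{Xu} G. Xu, \emph{Reduced Gromov--Witten invariants without ghost bubble censorship}, arXiv:2604.13209.
\end{thebibliography}
\end{document}
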